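# Hypercube rigidity by linear algebra: a short proof of the Liu–Münch–Peyerimhoff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Münch and Peyerimhoff characterized the hypercube among graphs of positive Bakry–Émery curvature by its diameter and by the multiplicity of its first eigenvalue. We give a short, self-contained proof of their full theorem for weighted graphs. Diameter rigidity reduces to eigenvalue rigidity because one operator is triangular in two bases. Eigenvalue rigidity holds because the first eigenfunctions send the edges at each vertex to an orthogonal basis.

## 1. Introduction

### Setting

A weighted graph $G=(V,w,m)$ has symmetric edge weights $w\ge0$, vanishing on the diagonal, and a vertex measure $m>0$. Write $x\sim y$ if $w(x,y)>0$. Let $d$ be the combinatorial distance, $S_k(x)$ the sphere of radius $k$, and $\deg(x)=|S_1(x)|$. Put
$$q(x,y)=\frac{w(x,y)}{m(x)},\qquad \operatorname{Deg}(x)=\sum_yq(x,y),\qquad D=\sup_x\operatorname{Deg}(x).$$
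Throughout, $G$ is connected and locally finite, $|V|\ge2$, $D<\infty$ and $K>0$. We say that $G$ has *constant edge degree* if $q(x,y)$ has the same value for all $x\sim y$. Define
$$\begin{aligned}
\Delta f(x)&=\sum_yq(x,y)\,(f(y)-f(x)),\\
2\Gamma(f,g)(x)&=\sum_yq(x,y)\,(f(y)-f(x))(g(y)-g(x)),\\
2\Gamma_2(f,g)&=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f).
\end{aligned}$$
Write $\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\Gamma_2(f,f)$. By Cauchy–Schwarz,
$$(\Delta f)^2\le 2D\,\Gamma(f).\tag{1}$$

The condition $CD(K,\infty)$ means that $\Gamma_2(f)\ge K\Gamma(f)$ for all $f$. It implies
$$\operatorname{diam}G\le 2D/K.\tag{2}$$
This bound is [2, Corollary 2.2], and the appendix gives a short proof. In particular $G$ is then finite. The operator $-\Delta$ is self-adjoint on $\ell^2(V,m)$, with eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$.

The theorem involves three further notions from [1]. Given a root $o$, let $d_-(x)$ and $d_+(x)$ be the sums of $q(x,y)$ over the neighbours $y$ that are, respectively, closer to and farther from $o$ than $x$. The graph has the *hypercube shell structure* $HSS(N,W)$ if it is bipartite, $\operatorname{Deg}\equiv NW$, and for some root $o$ we have $d_-(x)=W\,d(o,x)$ for all $x$.

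Let $\widetilde G$ be the underlying unweighted graph, with $q=1$ on edges. Let $c(x,z)$ be the number of common neighbours of $x$ and $z$. Call $x$ *good* if $c(x,z)=2$ for all $z\in S_2(x)$. For an $n$-regular graph, the small sphere and non-clustering properties are:

- **(SSP)** $|S_2(x)|\le\binom n2$ for every $x$.
- **(NCP)** If $x$ is good, then two distinct neighbours of $x$ have at most one common neighbour in $S_2(x)$.

**Theorem A** (the main theorem of [1]). *The following are equivalent.*

- **(i)** *$G$ is a hypercube of dimension $2D/K$ with constant edge degree $K/2$.*
- **(ii)** *$G$ satisfies $CD(K,\infty)$ and $\lambda_{\deg_{\max}}=K$.*
- **(iii)** *$G$ has constant edge degree, satisfies $CD(K,\infty)$, and has diameter $2D/K$.*
- **(iv)** *$G$ has constant edge degree and satisfies $CD(K,\infty)$ and $HSS(2D/K,K/2)$.*
- **(v)** *$G$ has constant edge degree $K/2$, and $\widetilde G$ satisfies $HSS(2D/K,1)$, (SSP) and (NCP).*

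The implications (ii)⇒(i) and (iii)⇒(i) are the discrete analogues of the theorems of Obata and Cheng.

### Previous work

The proof in [1] takes both (ii) and (iii) through (iv) and (v) to (i). It uses:

- the equality case of the gradient estimate for the heat semigroup;
- unique continuation and extension lemmas for eigenfunctions;
- two results of Cushing, Liu and Peyerimhoff [3] on an auxiliary Laplacian on $S_1(x)$, together with a matrix rigidity lemma;
- an inequality for shadows of set systems, with its equality case;
- a sphere-by-sphere construction of the isomorphism.

For unweighted graphs, Ding, Liu and Zhou [4, 5] have since developed a structure theory for the case $\lambda_1=K$. In that setting they lower the multiplicity required in (ii) by one. Their weighted volume rigidity theorem [6] uses (iii)⇒(i) as an input. I know of no proof of the full Theorem A other than that of [1].

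### What is new

We prove Theorem A by the single cycle
$$\text{(iii)}\Rightarrow\text{(ii)}\Rightarrow\text{(i)}\Rightarrow\text{(v)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)},$$
using none of the tools listed above. Both rigidity theorems are complete by the end of Section 4. They need only a maximum principle and linear algebra, and they do not involve (SSP), (NCP) or an induction over spheres.

The direct passage from (iii) to (ii) comes from the following result, which appears to be new. It allows arbitrary weights.

**Theorem B.** *Suppose that $G$ satisfies $CD(K,\infty)$ and that some vertex is at distance $2D/K$ from $o$. Then $\operatorname{Deg}\equiv D$, and the eigenvalues of $-\Delta$, with multiplicity, are the numbers $K\,d(o,x)$, $x\in V$.*

The closest result I know is in [5], where certain unweighted "twisted hypercubes" are shown to be cospectral with hypercubes. As a by-product of Theorem B, we weaken the hypothesis of constant edge degree in (iii); see Corollary C.

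Some ingredients are known, and we reprove them. Parts (a) and (c) of Lemma 2 are due to [1], as is the fact that an extremal distance function is an eigenfunction up to a constant. Identity (b), and the derivation of (c) from it, appear in [5]. The map given by the first eigenfunctions is also central to [4, 5]. In treating condition (v), we keep from [1] the idea of counting pairs of vertices two levels apart, but replace the set-system argument by a sum of squares.

## 2. A maximum principle

In Sections 2–4, $G$ satisfies $CD(K,\infty)$ and is therefore finite.

**Lemma 1.** *If $\max\Gamma(\Delta u)\le K^2\max\Gamma(u)$, then $\Gamma(u)$ and $\Delta u+Ku$ are constant.*

*Proof.* The curvature condition says that $\Delta\Gamma(u)\ge2\Gamma(u,\Delta u)+2K\Gamma(u)$. Multiply by $K$ and complete the square:
$$K\,\Delta\Gamma(u)\ \ge\ \Gamma(\Delta u+Ku)+\bigl[K^2\Gamma(u)-\Gamma(\Delta u)\bigr].$$
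At a vertex where $\Gamma(u)$ is maximal, the left side is nonpositive and both terms on the right are nonnegative. So all three vanish there. Since the left side vanishes, $\Gamma(u)$ is also maximal at every neighbour. By connectedness it is maximal everywhere, and hence $\Gamma(\Delta u+Ku)\equiv0$. ∎

Let $E=\{\varphi:\Delta\varphi=-K\varphi\}$.

**Lemma 2.** *We have $\lambda_1\ge K$. Moreover, for every $\varphi\in E$:*

- **(a)** *$\Gamma(\varphi)$ is constant;*
- **(b)** *$\Delta\Gamma(\varphi,g)=\Gamma(\varphi,\Delta g+Kg)$ for every function $g$;*
- **(c)** *if $d(x,z)=2$, then $\sum_yq(x,y)q(y,z)\bigl(\varphi(x)-2\varphi(y)+\varphi(z)\bigr)=0$.*

*Proof.* Lemma 1 applies to any eigenfunction $u$ of $-\Delta$ with eigenvalue $\lambda\in(0,K]$. It shows that $(K-\lambda)u$ and $\Gamma(u)$ are constant. This gives $\lambda_1\ge K$ and (a).

By (a), $\Gamma_2(\varphi)=K\Gamma(\varphi)$. At each vertex the bilinear form $\Gamma_2-K\Gamma$ is positive semidefinite, so $\varphi$ lies in its kernel. Thus $\Gamma_2(\varphi,g)=K\Gamma(\varphi,g)$ for all $g$, which is (b).

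For (c), evaluate (b) at $x$ with $g=\mathbf 1_{\{z\}}$. After multiplication by $2$, it reads
$$\sum_yq(x,y)q(y,z)(\varphi(z)-\varphi(y))=\sum_yq(x,y)q(y,z)(\varphi(y)-\varphi(x)).\qquad∎$$

## 3. From the diameter to the spectrum: (iii)⇒(ii)

*Proof of Theorem B.* Let $f=d(o,\cdot)$, and let $\bar f$ be its mean with respect to $m$. Note that
$$2\Gamma(f)=d_++d_-\le\operatorname{Deg}\le D.\tag{3}$$

**Step 1: $f-\bar f$ is an eigenfunction.** Since $f-\bar f$ has mean zero, we can solve $\Delta u=f-\bar f$. The function $f$ takes the values $0$ and $2D/K$, so $|\Delta u|\ge D/K$ somewhere. By (1) and (3),
$$K^2\max\Gamma(u)\ \ge\ D/2\ \ge\ \max\Gamma(f)=\max\Gamma(\Delta u).$$
By Lemma 1, $\Gamma(u)$ and $f+Ku$ are constant. Therefore
$$\Gamma(f)=K^2\Gamma(u)\equiv D/2,\qquad \Delta f=-K(f-\bar f).$$
So $f-\bar f\in E$, and equality holds throughout (3). That is, $\operatorname{Deg}\equiv D$ and $f$ changes by $\pm1$ along every edge.

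Subtracting $d_+-d_-=\Delta f=K(\bar f-f)$ from $d_++d_-=D$ shows that $2d_--Kf$ is constant. It vanishes at $o$, so $2d_-=Kf$.

**Step 2: one operator, two triangular forms.** Define
$$Tg=-\Delta g+2\Gamma(f,g).$$
Since $f$ changes by $\pm1$ along every edge,
$$Tg(x)=\sum_yq(x,y)\bigl(1+f(x)-f(y)\bigr)(g(x)-g(y))=2\sum_{y:\,f(y)<f(x)}q(x,y)(g(x)-g(y)).$$
Thus $T$ is triangular in the basis of vertex indicators, ordered by distance from $o$. Its diagonal entries are $2d_-(x)=K\,d(o,x)$.

On the other hand, suppose $-\Delta g=\lambda g$ and put $h=\Gamma(f,g)$. Then $Tg=\lambda g+2h$, and Lemma 2(b) with $\varphi=f-\bar f$ gives
$$-\Delta h=(\lambda-K)h.$$
So $h$ is zero or an eigenfunction with a smaller eigenvalue. Thus $T$ is also triangular in an eigenbasis of $-\Delta$, ordered by eigenvalue. Its diagonal entries there are $\lambda_0,\lambda_1,\dots$.

Both diagonals list the roots of the characteristic polynomial of $T$, so they agree as multisets. ∎

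*Proof of (iii)⇒(ii).* Apply Theorem B to an endpoint $o$ of a diameter. Exactly $\deg(o)$ vertices are at distance $1$ from $o$, so $\lambda_{\deg(o)}=K$. Since $\operatorname{Deg}$ and the edge degree are constant, $\deg(o)=\deg_{\max}$. ∎

## 4. From the spectrum to the cube: (ii)⇒(i)

Let $n=\deg_{\max}$. Since $\lambda_1\ge K=\lambda_n$, we have $\dim E\ge n$. By Lemma 2(a) and polarization, $2\Gamma(\varphi,\psi)$ is a constant for all $\varphi,\psi\in E$. This constant defines an inner product on $E$, because $E$ contains no nonzero constant function. Choose orthonormal $\varphi_1,\dots,\varphi_n\in E$ and put
$$\Phi=(\varphi_1,\dots,\varphi_n):V\to\mathbb R^n,\qquad e_{xy}=\Phi(y)-\Phi(x)\quad(x\sim y).$$
Call $\{e_{xy}:y\sim x\}$ the *frame* at $x$.

**Step 1: each frame is an orthogonal basis.** Fix $x$, and let $M$ be the $n\times\deg(x)$ matrix with columns $\sqrt{q(x,y)}\,e_{xy}$. Orthonormality of the $\varphi_i$ says that $MM^{\mathsf T}=I_n$. Since $\deg(x)\le n$, the matrix $M$ must be square, and hence orthogonal. So $\deg(x)=n$, the frame is an orthogonal basis, and $|e_{xy}|^2=1/q(x,y)$.

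The eigenvalue equation is $\sum_vq(x,v)e_{xv}=-K\Phi(x)$. Its inner product with $e_{xy}$ gives
$$1=-K\langle\Phi(x),e_{xy}\rangle.$$
Exchanging $x$ and $y$ gives $1=K\langle\Phi(y),e_{xy}\rangle$. Adding the two, we get $|e_{xy}|^2=2/K$. Hence $q=K/2$ on every edge, and $n=2D/K$.

**Step 2: any two adjacent edges span a square.** Let $x\sim y\sim z$ with $z\ne x$. Orthogonality at $y$ gives $|\Phi(z)-\Phi(x)|^2=4/K$. In particular $z\not\sim x$. With $c=c(x,z)$, Lemma 2(c) becomes
$$\Phi(z)-\Phi(x)=\frac2c\sum_{v:\ x\sim v\sim z}e_{xv}.$$
By orthogonality at $x$, the right side has squared length $8/(cK)$. Hence $c=2$. If $y'$ is the other common neighbour, the identity reads $\Phi(z)-\Phi(x)=e_{xy}+e_{xy'}$. Equivalently,
$$e_{yz}=e_{xy'},\qquad e_{y'z}=e_{xy}.\tag{4}$$
Letting $z$ range over the $n-1$ neighbours of $y$ other than $x$, we conclude:

> The frame at $y$ is obtained from the frame at $x$ by reversing $e_{xy}$ and keeping the other $n-1$ vectors.

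**Step 3: the isomorphism.** Let $e_1,\dots,e_n$ be the frame at a vertex $o$. By Step 2 and connectedness, every frame consists of one vector from each pair $\pm e_i$. Let $\sigma_i(x)$ be the neighbour of $x$ in direction $\pm e_i$. The maps $\sigma_i$ are involutions, and they commute by (4). For $A\subseteq\{1,\dots,n\}$ put
$$\pi(A)=\Bigl(\prod_{i\in A}\sigma_i\Bigr)(o).$$
The map $\pi$ sends the hypercube neighbours $A\mathbin\triangle\{i\}$ of $A$ onto the neighbours $\sigma_i(\pi(A))$ of $\pi(A)$. It is therefore surjective, by connectedness. It is injective because the frame at $\pi(A)$ contains $-e_i$ exactly when $i\in A$. So $\pi$ is a graph isomorphism, which proves (i). ∎

Combining Theorem B with (ii)⇒(i) gives a stronger form of diameter rigidity.

**Corollary C.** *Suppose that $G$ satisfies $CD(K,\infty)$ and has vertices $o,p$ with $d(o,p)=2D/K$ and $\deg(o)=\deg_{\max}$. Then (i) holds. In particular, "constant edge degree" in (iii) may be replaced by "$\widetilde G$ is regular".*

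## 5. Closing the cycle

**(i)⇒(v).** View the $n$-cube as the subsets of $\{1,\dots,n\}$, rooted at $\emptyset$. It is $n$-regular and bipartite, and a $k$-set has $k$ neighbours closer to the root. The sphere $S_2(A)$ consists of the $\binom n2$ sets $A\mathbin\triangle\{i,j\}$. Among them, only $A\mathbin\triangle\{i,j\}$ is adjacent to both $A\mathbin\triangle\{i\}$ and $A\mathbin\triangle\{j\}$. ∎

**(iv)⇒(iii).** By (2), $G$ is finite. Let $p$ be a vertex farthest from the root $o$. Since $G$ is bipartite, all neighbours of $p$ are closer to $o$. Hence $D=d_-(p)=\frac K2d(o,p)$, and equality holds in (2). ∎

**(v)⇒(iv).** Passing from $\widetilde G$ to $G$ multiplies $\operatorname{Deg}$, $d_-$, $\Delta$ and $\Gamma$ by $K/2$, and $\Gamma_2$ by $K^2/4$. So $G$ satisfies $HSS(2D/K,K/2)$, and it suffices to prove $CD(2,\infty)$ for $\widetilde G$. We work in $\widetilde G$, which is regular of degree $n=2D/K$.

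Put $L_k=S_k(o)$, with $L_k=\emptyset$ for $k<0$. Edges join consecutive levels, and a vertex of $L_k$ has exactly $k$ neighbours in $L_{k-1}$, called its *parents*. Counting paths of length two gives $\sum_{z\in S_2(x)}c(x,z)=n(n-1)$. So (SSP) says that
$$\sum_{z\in S_2(x)}\bigl(c(x,z)-2\bigr)\ge0\qquad\text{for every }x.\tag{5}$$

**Step 1: every vertex is good.** We prove the following by induction.

> $P(k)$: every vertex of $L_{k-1}$ is good, and $L_k\cup L_{k+1}$ contains no 4-cycle.

This is trivial for $k\le0$. Let $k\ge1$, and assume $P(k-1)$ and $P(k-2)$. Let $R$ be the set of pairs $(x,z)\in L_{k-1}\times L_{k+1}$ at distance two, and abbreviate $c=c(x,z)$.

Fix $x\in L_{k-1}$, and let $z\in S_2(x)\setminus L_{k+1}$. If $z\in L_{k-3}$, then $z$ is good, so $c=2$. If $z\in L_{k-1}$, the absence of 4-cycles allows at most one common neighbour in each of $L_{k-2}$ and $L_k$, so $c\le2$. These terms of (5) are therefore nonpositive. Dropping them and summing over $x$ gives
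$$\sum_R(c-2)\ge0.$$

Now fix $z\in L_{k+1}$. It has $k+1$ parents, each of which has $k$ parents. By $P(k-1)$, two parents of $z$ have at most one common parent. Therefore
$$\sum_{x\in L_{k-1}}c=(k+1)k,\qquad \sum_{x\in L_{k-1}}c(c-1)\le(k+1)k,\tag{6}$$
where the second sum counts the ordered pairs of distinct parents of $z$ that have a common parent. Subtracting and summing over $z$ gives $\sum_Rc(c-2)\le0$. Hence
$$\sum_R(c-2)^2=\sum_Rc(c-2)-2\sum_R(c-2)\le0,$$
and so $c=2$ on $R$.

For $x\in L_{k-1}$, all terms of (5) are now nonpositive. They must all vanish, so $x$ is good. Also, equality holds in (6), so any two parents of a vertex $z\in L_{k+1}$ have a common parent $x$. By (NCP) at the good vertex $x$, their only common neighbour in $L_{k+1}$ is $z$. This proves $P(k)$.

**Step 2: the curvature bound.** Fix $x$. Since $x$ is good, $|S_2(x)|=\binom n2$. Assign to each $z\in S_2(x)$ the pair of common neighbours of $x$ and $z$. By (NCP) this map is injective, so it is a bijection onto the unordered pairs in $S_1(x)$.

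Let $f$ be any function, normalized so that $f(x)=0$. With $y$ ranging over $S_1(x)$, the definitions give
$$\begin{aligned}
2\Delta\Gamma(f)(x)&=\sum_y\sum_{z\sim y}(f(z)-f(y))^2-n\sum_yf(y)^2,\\
4\Gamma(f,\Delta f)(x)&=2\sum_y\sum_{z\sim y}f(y)(f(z)-f(y))-2\Bigl(\sum_yf(y)\Bigr)^2.
\end{aligned}$$
Subtracting,
$$4\Gamma_2(f)(x)=\sum_y\sum_{z\sim y}(f(z)-2f(y))^2-2\sum_{\{y,y'\}\subseteq S_1(x)}(f(y)-f(y'))^2.$$
In the double sum, the terms with $z=x$ contribute $8\Gamma(f)(x)$. The vertex $z\in S_2(x)$ corresponding to $\{y,y'\}$ contributes
$$(f(z)-2f(y))^2+(f(z)-2f(y'))^2\ge2(f(y)-f(y'))^2.$$
Hence $\Gamma_2(f)(x)\ge2\Gamma(f)(x)$. This proves (iv) and completes the proof of Theorem A. ∎

## Appendix: the diameter bound

We include a proof of the known bound (2), so that the paper depends on no outside result. Here $G$ satisfies $CD(K,\infty)$ and is not assumed to be finite.

Fix $o,p\in V$ and put $f=\min\{d(o,\cdot),d(o,p)\}$. Then $f$ is bounded and $\Gamma(f)\le D/2$. The operator $\Delta+D$ has norm at most $D$ on $\ell^\infty(V)$. So for each $\varepsilon>0$ there is a bounded $u$ with $\varepsilon u-\Delta u=f$. Put $s=\sup\Gamma(u)<\infty$. The curvature condition and Cauchy–Schwarz give
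$$D\bigl(s-\Gamma(u)\bigr)\ge\Delta\Gamma(u)\ge2K\Gamma(u)+2\Gamma(u,\varepsilon u-f)\ge2K\Gamma(u)-\sqrt{2Ds}.$$
Evaluating along vertices where $\Gamma(u)\to s$, we obtain $s\le D/(2K^2)$.

By (1), it follows that $|\Delta u|\le D/K$. Summing the increments of $u$ along a fixed path from $o$ to $p$ also gives $|u(p)-u(o)|\le C$, with $C$ independent of $\varepsilon$. Therefore
$$d(o,p)=f(p)-f(o)\le\varepsilon C+2D/K.$$
Let $\varepsilon\to0$. ∎
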